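\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{{\mathcal K}}
\newcommand{\X}{{\mathfrak W}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title[Cohomology of spaces of complex knots]{A short calculation of the cohomology of spaces of complex knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a corrected form of Vassiliev's theorems on the stable cohomology of spaces of complex polynomial knots in $\C^k$, $k\ge 3$. We also prove that the corrections, which concern the behaviour at infinity and the $2$-torsion, are necessary.
\end{abstract}

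\maketitle

\section{Introduction}

Arnold's Problem 1998-10 \cite{A} asks for a complex counterpart of finite type knot invariants. In response, Vassiliev \cite{V} studied {\em complex knots}: injective polynomial maps $\C\to\C^k$, $k\ge3$, with nowhere vanishing derivative. Let $\Sigma$ be the set of all other polynomial maps, and $P(d,k)$ the affine space of maps whose components are monic polynomials of degree $d$. Theorem 1 of \cite{V} says that the cohomology of $P(d,k)\setminus\Sigma$ stabilizes as $d$ grows. The main result, Theorem 2 of \cite{V}, lists the first stable groups, beginning with $H^{2k-5}=\Z$.

Our aim is to reach these results by a shorter route. {\em We do not prove them as printed, because as printed they are false.} Two independent corrections are needed.

First, $\Sigma$ is not closed in $P(d,k)$, so Alexander duality in the form used in \cite{V} does not apply. Indeed, let $d\ge3$ and
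\begin{equation}\label{escape}
f_\varepsilon(z)=(z^d+\varepsilon z^{d-1}+z,\ z^d,\ \dots,\ z^d).
\end{equation}
Then $f_0$ is a knot, but $f_\varepsilon(\alpha)=f_\varepsilon(\zeta\alpha)$ whenever $\zeta^d=1$, $\zeta\ne1$ and $\varepsilon\alpha^{d-2}=\zeta$. This changes the answer, see Theorem \ref{false}. The remedy is to fix one more coefficient. For linearly independent $u,v\in\C^k$ put
$$P_d(u,v)=\{uz^d+vz^{d-1}+\mbox{lower terms}\},\qquad K_d=P_d(u,v)\setminus\Sigma .$$
All choices of $(u,v)$ are equivalent under $GL_k(\C)$. For $u=(1,\dots,1)$ the space $K_d$ is the generic fiber of the map which sends a knot in $P(d,k)$ to its coefficient of $z^{d-1}$.

Second, two differentials $\Z_2\to\Z_2$ which are found in \cite{V} to be isomorphisms are in fact zero (Lemma \ref{zero} and Remark \ref{error}). This adds four summands $\Z_2$ to the answer.

\begin{theorem}\label{stab}
There are natural isomorphisms $H^i(K_d)\simeq H^i(K_{d+1})$, compatible with products, for all $i<(2k-5)\lfloor\frac{d-1}{2}\rfloor$.
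\end{theorem}

\begin{table}[ht]
\caption{Integral cohomology for $k>3$}\label{answer}
{\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$i$&$0$&$2k-5$&$4k-9$&$4k-8$&$4k-7$&$6k-14$&$6k-13$&$6k-12$\\
\hline
$H^i(K_d)$&$\Z$&$\Z$&$\Z_2$&$\Z_2$&$\Z_6$&$\Z_2$&$\Z_6$&$\Z\oplus\Z_6$\\
\hline\hline
in \cite{V}&$\Z$&$\Z$&$\Z_2$&$0$&$\Z_3$&$\Z_2$&$\Z_3$&$\Z\oplus\Z_3$\\
\hline
\end{tabular}}
\end{table}

\begin{theorem}\label{main}
Let $d\ge17$. For $k>3$:
\begin{enumerate}
\item the non-zero groups $H^i(K_d,\Z)$ with $i\le 6k-12$ are given by Table \ref{answer};
\item in the range $i\le 8k-17$, the group $H^i(K_d,\Q)$ is non-zero exactly for $i=0$, $2k-5$, $6k-12$, $6k-9$, $8k-17$. The first four of these groups have dimension one, except that for $k=4$ the last two degrees coincide and $\dim H^{15}(K_d,\Q)\ge2$.
\end{enumerate}
For $k=3$:
\begin{enumerate}
\item the groups $H^i(K_d,\Z)$, $i=0,\dots,4$, are $\Z$, $\Z$, $0$, $\Z_2$, $\Z_2\oplus\Z_2$, and $H^5(K_d,\Z)$ has order $72$;
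\item in the range $i\le7$, the group $H^i(K_d,\Q)$ is non-zero exactly for $i=0,1,6,7$, and has dimension one for $i=0,1,6$.
\end{enumerate}
\end{theorem}

Thus we cover all the degrees and all the values of $k$ treated in \cite[Theorem 2]{V}. Its assertions on rational cohomology and on odd torsion hold for $K_d$ without change. For $k=3$, the orders of $H^4$ and $H^5$ given there are $2$ and $18$.

The next theorem shows that the space has to be changed. Replacing $\Sigma$ by its closure does not help either, see Remark \ref{closure}.

\begin{theorem}\label{false}
For all $k\ge3$ and $d\ge4$, the group $H^{2k-5}(P(d,k)\setminus\Sigma)$ is zero, and $H^{2k-4}(P(d,k)\setminus\Sigma)$ has rank at least $\lfloor d/2\rfloor-1$.
\end{theorem}

\subsection{Notation}
$F(X,n)$ and $B(X,n)$ are the ordered and unordered configuration spaces of $n$ points in $X$. The sign representation of $S_n$, and the local system it defines on $B(X,n)$, are denoted by $\pm\Z$. We write $\bar H_*$ for Borel--Moore homology and $H^*_c$ for cohomology with compact supports. Coefficients are integral unless indicated.

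\subsection{Work plan}
In \S\ref{res} we construct the spectral sequence. The simplicial resolution and its filtration by rank are Vassiliev's \cite{book}, \cite{V}. So are the division of the second and third terms into pieces in \S\ref{terms} and the idea of testing a differential on a loop in \S\ref{diff}. No statement of \cite{V} is used in the proofs.

In \S\ref{prostab} we deduce stabilization from three inclusions of affine spaces. We compare resolutions by Gysin maps, as do Das and Tosteson \cite[\S2.1]{DT}. This replaces the generic plane sections, versal deformations and isotopy lemma of \cite{V}.

The columns of the spectral sequence are found in \S\S\ref{terms}--\ref{estim}. A resultant, the resolvent cubic and a four-term identity replace the calculations with cells of configuration spaces. A count of vertices replaces the theorem on complexes of two-connected graphs.

Theorem \ref{main} is deduced in \S\ref{promain}. The class of degree $8k-17$ needs no calculation: a circle action forces it to exist, as in the division theorem of \cite{PS} and in \cite[Proposition 3]{poly}. The additional $2$-torsion creates two possible differentials for $k=3$. We exclude them using Stiefel--Whitney classes, in the spirit of Fuchs's work on braid groups \cite{fuks}. Theorem \ref{false} is proved in \S\ref{profalse} and is not used elsewhere.

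\section{The resolution and its spectral sequence}\label{res}

\subsection{Elementary conditions}
Let $\X=\mathrm{Sym}^2\C\simeq\C^2$. A polynomial map $f$ defines a polynomial map
$$\delta f(\{\alpha,\beta\})=\frac{f(\alpha)-f(\beta)}{\alpha-\beta}$$
on $\X$. Its zero set $Z(f)$ is empty exactly when $f$ is a knot.

We regard a finite subset of $\X$ as a {\em graph} with vertices in $\C$, the edge $\{\alpha,\alpha\}$ being a loop. A {\em forest} is a graph with no cycles of length $\ge3$; it may have loops. Each edge $\chi$ defines a linear form $\varphi\mapsto\delta\varphi(\chi)$ on $\C[z]$. The {\em span} and the {\em rank} of a graph are those of this set of forms.

The edges of a cycle of length $\ge3$ are dependent. The edges of a forest with $\rho$ edges are independent already on polynomials of degree $<2\rho$, by Hermite interpolation. So the rank of a graph is the number of edges of any maximal forest in it. Such a forest contains all vertices of the graph.

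\begin{definition}\rm
A finite-dimensional complex affine space $\K$ of polynomial maps $\C\to\C^k$ is {\em $R$-admissible} if

a) the sets $Z(f)$ are uniformly bounded when $f$ runs over a compact subset of $\K$, and

b) $\K$ is invariant under adding maps of degree $<2R$.
\end{definition}

By a), the algebraic sets $Z(f)$ are finite, and $\Sigma\cap\K$ is closed.

\begin{lemma}\label{proper}
The sets $Z(f)$ are uniformly bounded in any compact family of maps whose components $f_1,f_2$ have degrees exactly $d$ and $d-1$. In particular, $P_d(u,v)$ is $R$-admissible if $2R\le d-1$.
\end{lemma}

\noindent{\it Proof.} Up to constants, the leading forms of $\delta f_1$ and $\delta f_2$ in $\alpha,\beta$ are $(\alpha^d-\beta^d)/(\alpha-\beta)$ and $(\alpha^{d-1}-\beta^{d-1})/(\alpha-\beta)$. They have no common zero except the origin. For the last assertion, take $u,v$ as the first two basis vectors. \hfill$\Box$

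\subsection{Simplicial resolution}\label{simp}
Let $\K$ be $R$-admissible, of complex dimension $D$. We view the simplex with vertex set $Z(f)$ as the set of probability measures on $Z(f)$, and give measures on $\X$ the weak topology. Put
$$\sigma=\{(f,\mu):\ f\in\K,\ \operatorname{supp}\mu\subset Z(f)\}.$$
The projection $\sigma\to\Sigma\cap\K$ is proper by a), and its fibers are simplices. Together with Alexander duality this gives
\begin{equation}\label{alex}
\tilde H^i(\K\setminus\Sigma)\simeq\bar H_{2D-1-i}(\Sigma\cap\K)\simeq\bar H_{2D-1-i}(\sigma).
\end{equation}
Let $\sigma_\rho\subset\sigma$ be the closed subset where $\operatorname{supp}\mu$ has rank $\le\rho$. Let $\Lambda_\rho$ be the space of all probability measures whose support is a graph of rank exactly $\rho$. It depends neither on $\K$ nor on $k$. (In \cite{V} it is called $\Lambda_\rho\setminus\Lambda_{\rho-1}$.)

If $\mu_n\to\mu$ in $\Lambda_\rho$, then a maximal forest of $\operatorname{supp}\mu$ is a limit of $\rho$-element subsets of $\operatorname{supp}\mu_n$. These are eventually maximal forests. Hence the span and the vertex set of $\operatorname{supp}\mu$ depend continuously on $\mu\in\Lambda_\rho$. By b), it follows that for $\rho\le R$
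\begin{equation}\label{bundle}
\sigma_\rho\setminus\sigma_{\rho-1}\to\Lambda_\rho\ \mbox{ is an affine bundle with fiber }\C^{D-k\rho}.
\end{equation}
Recording sufficiently many moments of $\mu$ realizes $\sigma$ as a closed semialgebraic set. The space $\Lambda_\rho$ is homeomorphic to a section of (\ref{bundle}), so it too is locally compact and semialgebraic.

\subsection{The spectral sequence}
Our dimension estimates use a consequence of the Leray spectral sequence. If a semialgebraic map of a locally compact set $Y$ has image of dimension $\le n$, and $H^j_c$ of its fibers vanishes for $j>r$, then $H^j_c(Y)$ and $\bar H_j(Y)$ vanish for $j>n+r$. The fibers are controlled by the following form of Folkman's theorem \cite{Fo}.

\begin{lemma}\label{folk}
Let $E$ be a finite family of vectors in a space $W$ of dimension $\rho$. Let $C(E,W)$ be the augmented chain complex of the simplex with vertex set $E$, modulo the faces which do not span $W$. Its homology is free and concentrated in degree $\rho-1$.
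\end{lemma}

\noindent{\it Proof.} This is clear if all the vectors are zero. Otherwise choose $e\ne0$ in $E$. The faces without $e$ form the subcomplex $C(E\setminus e,W)$. The quotient is $C(E\setminus e,W/\langle e\rangle)$ shifted by one. Use induction on $|E|$. \hfill$\Box$
\medskip

So the measures which are supported in a given graph and have a given span of dimension $\rho$ form a set with $H^j_c=0$ for $j\ne\rho-1$. Put
$$A^t_\rho=\bar H_{5\rho-1-t}(\Lambda_\rho),$$
and call $\rho(2k-5)+t$ the {\em degree} of this group.

\begin{proposition}\label{ss}
For $i<R(2k-5)$ and any coefficients, the inclusion $\sigma_{R-1}\subset\sigma$ induces an isomorphism on $\bar H_{2D-1-i}$. In this range, $\tilde H^i(\K\setminus\Sigma)$ is computed by a spectral sequence whose first page consists of the groups $A^t_\rho$, $1\le\rho<R$, in the degrees just defined. Its differentials raise the degree by one and decrease $\rho$.
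\end{proposition}

\noindent{\it Proof.} The image of $\sigma\setminus\sigma_{R-1}$ in $\K$ consists of the maps $f$ for which $Z(f)$ contains a forest with $R$ edges. Its complex dimension is at most $D-kR+2R$. The fiber over $f$ is a simplex with all faces of rank $<R$ removed. Filtering the removed subcomplex by rank, we see from Lemma \ref{folk} that it has no cohomology above degree $R-2$. So the fiber has $H^j_c=0$ for $j>R-1$, and
$$\bar H_j(\sigma\setminus\sigma_{R-1})=0\quad\mbox{for }j>2D-1-R(2k-5).$$
This proves the first assertion. The second follows from (\ref{alex}) and the Thom isomorphism for (\ref{bundle}). \hfill$\Box$

\section{Proof of Theorem \ref{stab}}\label{prostab}

\subsection{Comparison of admissible spaces}

\begin{lemma}\label{gysin}
If $\K'\subset\K$ are $R$-admissible, then the restriction $H^i(\K\setminus\Sigma)\to H^i(\K'\setminus\Sigma)$ is an isomorphism for $i<R(2k-5)$.
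\end{lemma}

\noindent{\it Proof.} Write $\K'$ as the zero set of an affine surjection $\K\to\C^c$. Let $Y$ be a space over $\K$, and $Y'$ its part over $\K'$. Cap product with the pull-back of the generator of $H^{2c}(\C^c,\C^c\setminus0)$ gives a map $\bar H_j(Y)\to\bar H_{j-2c}(Y')$, see \cite[\S19.1]{Ful}. These maps commute with proper push-forward and with the exact sequences of closed subsets. For $Y=\Sigma\cap\K$ we get the Alexander dual of the restriction map. For $Y=\sigma_\rho\setminus\sigma_{\rho-1}$, $\rho<R$, we get by (\ref{bundle}) the Thom isomorphism of an affine subbundle of codimension $c$. By the five lemma the map is an isomorphism for $Y=\sigma_{R-1}$. Now apply Proposition \ref{ss}. \hfill$\Box$
\medskip

Since $k\ge3$, there is a vector $w$ independent of $u$ and $v$. Consider the inclusions
$$P_d(u,v)\ \subset\ \C wz^{d+1}+P_d(u,v)\ \supset\ wz^{d+1}+P_d(u,v)\ \subset\ P_{d+1}(w,u).$$
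In a basis beginning with $u,v,w$, the added term does not change $f_1$ and $f_2$. By Lemma \ref{proper}, all four spaces are therefore $\lfloor\frac{d-1}2\rfloor$-admissible, and Lemma \ref{gysin} gives the required isomorphisms. They do not depend on the choices, since $GL_k(\C)$ acts transitively, with connected stabilizers, on independent pairs and on independent triples of vectors. \hfill$\Box$

\subsection{Main technical result}

\begin{theorem}\label{tech}
1. The only non-zero group $A^t_1$ is $A^0_1=\Z$.

2. The non-zero groups $A^t_2$ are $A^1_2=\Z_2$, $A^2_2=\Z_2$, $A^3_2=\Z_6$.

3. $A^1_3=\Z_2$, $A^2_3=\Z_6$, $A^3_3=\Z\oplus\Z_6$. The group $A^6_3$ has rank one, and all other groups $A^t_3$ are finite.

4. For every $\rho\ge2$, the group $A^t_\rho$ is zero for $t\le0$, is $\Z_2$ for $t=1$, and is finite for $t=2$.
\end{theorem}

Statement 1 holds because $\Lambda_1=\X\simeq\R^4$. Statements 2, 3 and 4 are proved in \S\S\ref{second}, \ref{third} and \ref{estim}.

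\section{On the terms of the filtration}\label{terms}

\subsection{Configuration spaces}\label{conf}
We use the following classical facts \cite{Ar}, \cite{coh}. For $m=2,4$, the cohomology of $F(\R^m,n)$ is free, with Poincar\'e polynomial $\prod_{j<n}(1+js^{m-1})$. The group $H^{m-1}$ is the permutation module on the two-element subsets of $\{1,\dots,n\}$.

Let $M$ be the $S_3$-module $\Z^3/\Z(1,1,1)$, and $M_\Q=M\otimes\Q$. The rational cohomology groups of $F(\R^m,3)$ in degrees $0$, $m-1$, $2m-2$ are
\begin{equation}\label{F3}
\Q,\qquad \Q\oplus M_\Q,\qquad M_\Q .
\end{equation}
The last one is determined by the first two, since $S_3$ acts freely and the Euler characteristic is zero.

\begin{lemma}\label{groups}
The groups $H^0,H^1,\dots$ with coefficients in $\pm\Z$ are:

a$)$ $0,\Z_2,\Z_3$, followed by zeros, for $B(\C,3)$;

b$)$ $0,\Z_2,0,\Z_2$, followed by zeros, for $B(\X,2)$;

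c$)$ $0,\Z_2,\Z_3,\Z_2$, a $2$-group, followed by finite groups, for $B(\X,3)$;

d$)$ $0,\Z_2$, a finite group, \dots\ for $B(\X,\rho)$ with any $\rho\ge2$.
\end{lemma}

\noindent{\it Proof.} a) $B(\C,3)$ is homotopy equivalent to the trefoil complement, hence to the $2$-complex of the presentation $\langle a,b\mid aba=bab\rangle$. Its twisted cochain complex is $\Z\xrightarrow{(2,2)}\Z^2\xrightarrow{(3,-3)}\Z$.

b) $B(\X,2)$ is homotopy equivalent to $\R P^3$.

c), d) Use the spectral sequence of the covering $F(\X,\rho)\to B(\X,\rho)$. Its bottom row is $H^*(S_\rho,\pm\Z)$, which is finite and begins with $0,\Z_2$. The next two rows vanish. This gives d). For $\rho=3$, restriction to Sylow subgroups shows that the bottom row begins with $0,\Z_2,\Z_3,\Z_2,0$. By Shapiro's lemma, row $3$ is $H^*(S_2,\pm\Z)=0,\Z_2,\dots$. Finally, all the groups are finite, since the sign representation does not occur in (\ref{F3}). \hfill$\Box$

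\subsection{Forests, triangles and quadrangles}
For a locally closed set $\Theta\subset\Lambda_\rho$ put $A^t(\Theta)=\bar H_{5\rho-1-t}(\Theta)$. If $\Theta'$ is closed in $\Theta$, we have an exact sequence
$$\cdots\to A^t(\Theta')\to A^t(\Theta)\to A^t(\Theta\setminus\Theta')\xrightarrow{\ \partial\ }A^{t+1}(\Theta')\to\cdots$$

Let $\rho$ be $2$ or $3$. A graph of rank $\rho$ is a forest, or a triangle with $\rho-2$ further edges, or (if $\rho=3$) a quadrangle with some of its diagonals. Let $\Theta_0\subset\Lambda_\rho$ consist of the measures whose support is of the first kind, and $\Theta_1$ of those whose support is of the first or second kind. Both sets are closed: the number of edges cannot increase in a limit, and three distinct edges which are a limit of triangles form a triangle.

The space $\Theta_0$ is a bundle of open $(\rho-1)$-simplices over the manifold $X_\rho\subset B(\X,\rho)$ of forests. Here $X_2=B(\X,2)$, and $X_3$ is the complement of the set $B(\C,3)$ of triangles. The space $\Theta_1\setminus\Theta_0$ is a bundle of open $\rho$-simplices over
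$$Y_2=B(\C,3)\qquad\mbox{or}\qquad Y_3=(B(\C,3)\times\X)\setminus T .$$
Here $T\simeq F(\C,3)/S_2$ is the set of pairs consisting of a triangle and one of its own sides. By Poincar\'e duality,
\begin{equation}\label{pieces}
A^t(\Theta_0)=H^t(X_\rho,\pm\Z),\qquad A^t(\Theta_1\setminus\Theta_0)=H^{t-1}(Y_\rho,\pm\Z),
\end{equation}
where the second local system comes from $B(\C,3)$. Since $T$ has real codimension $4$, Lemma \ref{groups}a) gives $A^2(\Theta_1\setminus\Theta_0)=\Z_2$ for both values of $\rho$.

\begin{lemma}\label{zero}
For $\rho=2,3$, the map $\partial:A^2(\Theta_1\setminus\Theta_0)\to A^3(\Theta_0)$ is zero.
\end{lemma}

\noindent{\it Proof.} The manifold $\Theta_1\setminus\Theta_0$ is connected and non-orientable, of dimension $5\rho-2$. So the non-zero element of $A^2(\Theta_1\setminus\Theta_0)$ is the Bockstein of its fundamental class mod $2$. It suffices to show that $\partial$ kills this fundamental class.

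The closure of $\Theta_1\setminus\Theta_0$ meets $\Theta_0$ only over the irreducible hypersurface $N\subset X_\rho$ of forests in which two edges share a vertex. Under the Thom isomorphism, the boundary in question is therefore a multiple of $[N]\in\bar H_{4\rho-2}(X_\rho,\Z_2)$. Let $r$ be the product, over all pairs of edges $\{\alpha,\beta\}$, $\{\alpha',\beta'\}$ of a forest, of the resultants
$$(\alpha-\alpha')(\alpha-\beta')(\beta-\alpha')(\beta-\beta').$$
This expression is symmetric in the two edges, so $r$ is a single-valued function on $X_\rho$. It vanishes exactly on $N$, generically to the first order. Hence $N$ is the boundary of the chain $r^{-1}([0,\infty))$, and $[N]=0$. \hfill$\Box$

\begin{remark}\label{error}\rm
In \cite[\S6]{V} this map is evaluated for $\rho=2$ by an intersection number mod $2$, and \cite[\S7.2]{V} refers to the same argument for $\rho=3$. One cycle consists of the points of $N$ at which two of the three vertices have equal real parts. The other consists of the pairs of polynomials $p_0\pm q$, where $p_0=z^2$ and $q$ runs over a sphere in the space of polynomials of degree $\le1$. On the latter cycle $r=4q(0)^2$, so the intersection is not transversal. Take instead $p_0=(z-\alpha)(z-\beta)$ with $\operatorname{Re}\alpha\ne\operatorname{Re}\beta$, and a small sphere. Then $r=4q(\alpha)q(\beta)$. There are exactly two intersection points, both transversal, at which $q$ is an imaginary multiple of $z-\alpha$ or of $z-\beta$. So this method also gives zero.
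\end{remark}

\section{The second term}\label{second}

By (\ref{pieces}) and Lemma \ref{groups}, the non-zero groups $A^t(\Theta_0)$ are $\Z_2$ for $t=1,3$. The non-zero groups $A^t(\Lambda_2\setminus\Theta_0)$ are $\Z_2$ for $t=2$ and $\Z_3$ for $t=3$. The only possible connecting map vanishes by Lemma \ref{zero}. This proves statement 2 of Theorem \ref{tech}.

\section{The third term}\label{third}

\subsection{The three pieces}

\begin{table}[ht]
\caption{The groups $A^t$ of the pieces of $\Lambda_3$}\label{three}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$t$&1&2&3&4&5&6\\
\hline
$\Theta_0$&$\Z_2$&$\Z_3$&$\Z_2$&$2$-group&finite&finite\\
$\Theta_1\setminus\Theta_0$&$0$&$\Z_2$&$\Z_3$&finite&rank 1&rank 1\\
$\Lambda_3\setminus\Theta_1$&$0$&$0$&$\Z$&rank 1&finite&finite\\
\hline
\end{tabular}
\end{table}

\begin{lemma}
The groups $A^t$ of the three pieces are as in Table \ref{three}. They are zero for $t\le0$ and finite for $t>6$.
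\end{lemma}

\noindent{\it Proof.} The set $B(\C,3)\subset B(\X,3)$ has real codimension $6$. So the first row follows from (\ref{pieces}), Lemma \ref{groups}a),\,c) and the Gysin sequence.

Likewise $H^j(Y_3,\pm\Z)=H^j(B(\C,3),\pm\Z)$ for $j\le2$, and $H^j(Y_3,\pm\Q)=H^{j-3}(T,\pm\Q)$ for all $j$. Now $H^*(T,\pm\Q)$ is the part of (\ref{F3}) on which a transposition acts by $-1$. It is $\Q$ in degrees $1$ and $2$. This gives the second row.

The space $\Lambda_3\setminus\Theta_1$ is a bundle over $B(\C,4)$. Its fiber is a union of open faces of the simplex whose vertices are the six edges $e_{ij}$ on four points. We write oriented faces as exterior products. The faces in question are the three quadrangles $Q$, the six faces $Qe$ and $Qe'$, where $e,e'$ are the diagonals of $Q$, and the whole simplex. In the resulting complex $\Z\to\Z^6\to\Z^3$ we have $\partial(Qe)=\partial(Qe')=Q$. So the second map is onto, and the three chains $Q(e-e')$ form a basis of its kernel. With suitable signs, their sum is the boundary of the simplex. The group $S_4$ permutes the six edges evenly, so it preserves this sum and permutes its three terms. Thus the homology of the fiber is the module $M$ in degree $4$, with $S_4$ acting through $S_4\to S_3$, and
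$$A^t(\Lambda_3\setminus\Theta_1)=H^{t-2}(B(\C,4),M).$$
For every prime $p$, the module $M/pM$ has no non-zero invariants. Hence $H^0=0$ and $H^1$ has no torsion.

To find the ranks, use on $F(\C,4)$ the coordinates $\sum z_i$ and
$$x_1=z_1+z_2-z_3-z_4,\quad x_2=z_1-z_2+z_3-z_4,\quad x_3=z_1-z_2-z_3+z_4 .$$
The $z_i$ are distinct exactly when the roots $x_j^2$ of the resolvent cubic are distinct. The kernel of $S_4\to S_3$ acts by the even sign changes of the $x_j$. The odd sign change $x\mapsto-x$ is homotopic to the identity. So the invariants of this kernel in $H^*(F(\C,4),\Q)$ are the invariants of all sign changes, that is, $H^*(F(\C,3),\Q)$. By (\ref{F3}), $H^j(B(\C,4),M_\Q)$ is $\Q$ for $j=1,2$ and zero otherwise. \hfill$\Box$

\subsection{The remaining differential}\label{diff}

\begin{lemma}\label{nonzero}
The map $\partial:A^4(\Lambda_3\setminus\Theta_1)\to A^5(\Theta_1\setminus\Theta_0)$ has infinite image.
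\end{lemma}

\noindent{\it Proof.} Put $[ijl]=e_{ij}e_{jl}e_{li}$; this symbol is alternating in $i,j,l$. The chain $\theta=e_{12}e_{23}e_{34}e_{41}(e_{13}-e_{24})$ has the following boundary in the full simplex:
\begin{equation}\label{four}
\begin{split}
\partial\theta={}&(e_{12}-e_{14})[234]+(e_{23}-e_{12})[341]\\
&+(e_{34}-e_{23})[412]+(e_{14}-e_{34})[123].
\end{split}
\end{equation}
Let $c\subset\C^4$ be the $6$-dimensional set where $z_1-z_2$ and $z_3-z_1$ are real and non-negative. Over $c\cap F(\C,4)$, the chain $\theta$ sweeps out a $10$-cycle in $\Lambda_3\setminus\Theta_1$. When two points collide, at most four distinct edges remain. So the limits of this cycle over such configurations have dimension $\le5+3$ and do not contribute to its boundary. The boundary is therefore swept out by (\ref{four}).

Now read $e[ijl]$ as the point $(\{z_i,z_j,z_l\},e)$ of $B(\C,3)\times\X$ together with a generator of $\pm\Z$. As $z$ runs over $c$, formula (\ref{four}) defines a $6$-chain $c'$ in $B(\C,3)\times\X$. Its restriction to $Y_3$ represents our boundary. It suffices to show that $[\partial c']\in\bar H_5(T,\pm\Z)$ has infinite order.

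The two faces of $c$ consist of the points $(\alpha,\alpha,\beta,\gamma)$ and $(\beta,\alpha,\beta,\gamma)$ with $\beta-\alpha>0$. On each face, two of the four triangles in (\ref{four}) degenerate and so leave $B(\C,3)$. The remaining terms add up, respectively, to
$$(e_{\alpha\beta}-e_{\alpha\gamma})[\alpha\beta\gamma]\qquad\mbox{and}\qquad 2(e_{\alpha\beta}-e_{\beta\gamma})[\alpha\beta\gamma].$$
Consider the loop in $T$ along which the marked side is $\{0,2\sqrt{-1}\}$ and the third vertex runs over the unit circle. The system $\pm\Z$ is trivial on it. The loop misses the chain with marked side $e_{\alpha\beta}$, since that side is horizontal. It meets the chain with marked side $e_{\alpha\gamma}$ once, at $(\alpha,\beta)=(0,1)$, and the chain with marked side $e_{\beta\gamma}$ once, at $(\alpha,\beta)=(-1,0)$. Both intersections are transversal. The intersection number is $\pm1\pm2\ne0$. \hfill$\Box$
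\medskip

The differentials in Table \ref{three} go to a higher row and raise $t$ by one. The group $\Z_2$ of the middle row survives by Lemma \ref{zero}. The group $\Z_3$ of that row survives because its target is a $2$-group. The group $\Z$ maps only to finite groups, so a subgroup isomorphic to $\Z$ survives. Hence $A^1_3=\Z_2$, $A^2_3=\Z_6$ and $A^3_3=\Z\oplus\Z_6$. Rationally, the entries with $t=4$ and $t=5$ cancel by Lemma \ref{nonzero}, and the entry with $t=6$ survives. This proves statement 3 of Theorem \ref{tech}.

\section{Estimates for the higher terms}\label{estim}

Let $\rho\ge2$. The measures in $\Lambda_\rho$ whose support has exactly $n$ vertices map to $B(\C,n)$. By Lemma \ref{folk}, the fibers have $H^j_c=0$ for $j>\rho-1$. So this set of measures has no Borel--Moore homology above degree $2n+\rho-1$. The closed subset where $n\le2\rho-2$ therefore has $A^t=0$ for $t\le3$. Removing it does not change $A^t_\rho$ for $t\le2$. Two kinds of graphs remain.

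The first kind, which gives a closed subset, consists of forests. They fill the complement of a subvariety of complex codimension $\ge2$ in $B(\X,\rho)$. For $t\le2$ they contribute $H^t(B(\X,\rho),\pm\Z)$. By Lemma \ref{groups}d), this is zero for $t\le0$, is $\Z_2$ for $t=1$, and is finite for $t=2$.

A graph of the second kind is a disjoint union of a triangle and $\rho-2$ segments. These graphs form a quotient of $F(\C,2\rho-1)$ by a finite group. They contribute $H^{t-1}$ of this quotient with coefficients in a local system of rank one, on which the permutations of the triangle act by their sign. So $H^0=0$. Every two-element set of vertices is preserved by some transposition of the triangle. Hence $H^1(F(\C,2\rho-1),\Q)$ does not contain the sign representation of $S_3$, and our group $H^1$ is finite.

Statement 4 of Theorem \ref{tech} now follows from the exact sequence of these two pieces.

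\section{Proof of Theorem \ref{main}}\label{promain}

Since $d\ge17$, Proposition \ref{ss} applies with $R=8$. It covers all degrees $i\le8k-17$.

\subsection{Integral cohomology for $k>3$}
By Theorem \ref{tech}, the first column lies in degree $2k-5$, and the second in degrees $4k-9$, $4k-8$, $4k-7$. The third begins in degree $6k-14>4k-7$. The others vanish below degree $8k-19>6k-12$. So no differential affects the degrees $\le6k-12$, and each of these degrees contains at most one non-zero group. This gives Table \ref{answer}.

\subsection{Rational cohomology}\label{rat}
By Theorem \ref{tech}, an infinite group of degree $\le8k-17$ is one of $A^0_1$, $A^3_3$, $A^6_3$, $A^3_4$. Their degrees are $2k-5$, $6k-12$, $6k-9$, $8k-17$. A rational differential from one of them could end only in one of the first three, and the degrees exclude this for all $k\ge3$. All rational assertions will follow once we know that $A^3_4$ is infinite. This group does not depend on $k$, so we may assume that $k=3$. Then the Betti numbers of $K_d$ satisfy
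$$b_5=0,\qquad b_6=1,\qquad b_7=\operatorname{rank}A^3_4 .$$

Take $u,v$ as the first two basis vectors of $\C^3$, and let $D=\dim P_d(u,v)$. The variety $\{(f,\chi):\delta f_1(\chi)=\delta f_2(\chi)=0\}$ is an affine bundle over $\X$, so it is smooth of dimension $D$. By Lemma \ref{proper}, applied to $(f_1,f_2)$, it is finite over $P_d(u,v)$, and hence flat. So the algebras
$$\mathcal O_f=\C[\X]/(\delta f_1,\delta f_2)$$
form a vector bundle of some rank $n>0$. A map $f$ is a knot exactly when the determinant $\Delta(f)$ of multiplication by $\delta f_3$ on $\mathcal O_f$ is non-zero.

The group $\C^*$ acts on $K_d$ by rescaling $f_3$, and $\Delta$ is homogeneous of degree $n$. Hence $K_d=(\C^*\times\{\Delta=1\})/\Z_n$, and
$$H^*(K_d,\Q)\simeq H^*(\C^*,\Q)\otimes G^*,\qquad G^*=H^*(\{\Delta=1\},\Q)^{\Z_n}.$$
Since $b_5=0$, we have $G^5=0$. Since $b_6=1$, we have $G^6\ne0$. Therefore $b_7\ne0$, as required.

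\subsection{Integral cohomology for $k=3$}
The non-zero groups of degree $\le5$ are
\begin{itemize}
\item $A^0_1=\Z$ in degree $1$ and $A^1_2=\Z_2$ in degree $3$;
\item $A^2_2=\Z_2$ and $A^1_3=\Z_2$ in degree $4$;
\item $A^3_2=\Z_6$, $A^2_3=\Z_6$ and $A^1_4=\Z_2$ in degree $5$.
\end{itemize}
Among them only $A^1_3$ and $A^1_4$ could support a differential. The next lemma excludes this and splits the extension in degree $4$. It thus completes the proof of Theorem \ref{main}.

\begin{lemma}
For $k=3$ and $\rho=3,4$, the generator of $A^1_\rho$ is the image of an element of order two in $\bar H_*(\sigma_\rho)$.
\end{lemma}

\noindent{\it Proof.} Let $\operatorname{res}:\mathcal O_f\to\C$ be the sum of the Grothendieck residues with denominators $\delta f_1,\delta f_2$. It depends continuously on $f$, and the symmetric form $\operatorname{res}(gh)$ on $\mathcal O_f$ is non-degenerate \cite[Ch.~5, \S1]{GH}. Over $K_d$ the form $\operatorname{res}(gh\,\delta f_3)$ is also non-degenerate. It reduces the structure group of our bundle to $O(n,\C)$, which retracts to $O(n)$. So it defines a Stiefel--Whitney class $w_\rho\in H^\rho(K_d,\Z_2)$.

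Fix $\rho$ edges with $2\rho$ distinct vertices, and take a generic $f$ such that $Z(f)$ contains them. Any further edge imposes three more conditions and has two parameters, so $Z(f)$ contains nothing else. The derivatives of $f$ at the $2\rho\le8$ vertices can be prescribed freely, as $d-2\ge15$. So the $\rho$ edges are simple zeros of $(\delta f_1,\delta f_2)$, and they persist as such for nearby maps. The values $y_1,\dots,y_\rho$ of $\delta f_3$ at these zeros are part of a coordinate system on a small polydisc $U$ around $f$, and $\Sigma\cap U=\{y_1\cdots y_\rho=0\}$.

Over $U$, our form is the orthogonal sum of the one-dimensional forms $\langle y_j\rangle$ and an everywhere non-degenerate form. The corresponding real bundle on $U\setminus\Sigma\simeq(S^1)^\rho$ is the sum of the $\rho$ M\"obius bundles and a trivial bundle. So $w_\rho$ is non-zero on $U\setminus\Sigma$.

The part of $\sigma_{\rho-1}$ over $U$ is a union of open cells of dimensions $2D-1-r$ with $r<\rho$. It has no Borel--Moore homology in degree $2D-1-\rho$. Hence the class dual to $w_\rho$ under (\ref{alex}) does not come from $\sigma_{\rho-1}$. It does come from $\sigma_\rho$, because by statement 4 of Theorem \ref{tech} the later columns vanish mod $2$ in degree $\rho$. We obtain a mod $2$ class on $\sigma_\rho$ with non-zero image in $\bar H_{5\rho-1}(\Lambda_\rho,\Z_2)$. Since $A^0_\rho=0$, its Bockstein has non-zero image in $A^1_\rho$. \hfill$\Box$

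\section{Proof of Theorem \ref{false}}\label{profalse}

In this section $\Sigma$ means $\Sigma\cap P(d,k)$, and $D=kd$. Put $S=\Sigma\cup\{\infty\}\subset S^{2D}$. Triangulate the sphere so that the semialgebraic set $S$ is a union of open simplices. In the barycentric subdivision, let $C$ and $C'$ be the full subcomplexes on the vertices inside and outside $S$. Then $S$ deformation retracts to $C$, while both $S^{2D}\setminus S$ and $S^{2D}\setminus C$ deformation retract to $C'$. So Alexander duality holds with ordinary homology:
$$\tilde H^i(P(d,k)\setminus\Sigma)\simeq\tilde H_{2D-1-i}(C)\simeq\tilde H_{2D-1-i}(S).$$

The variety $\widehat\Sigma=\{(f,\chi):\chi\in Z(f)\}$ is an affine bundle over $\X$, of real dimension $n=2D-2k+4$. Its projection to $\Sigma$ is generically injective, since a second edge imposes $k>2$ more conditions. So the closure $\overline\Sigma$ is an irreducible variety of real dimension $n$. Every $n$-cycle in $\overline S$ is thus a multiple of the fundamental cycle, whose support is all of $\overline S$. By (\ref{escape}), $f_0\in\overline S\setminus S$. Therefore $H_n(C)=0$, which is the first assertion.

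Put $|\{\alpha,\beta\}|=\max(|\alpha|,|\beta|)$ and $r(f)=L(1+\|f\|)$, where $\|f\|$ is the norm of the coefficient vector and $L$ is a large constant. If $\chi=\{\alpha,\beta\}\in Z(f)$ and $|\chi|\ge r(f)$, then $\beta/\alpha$ is close to a $d$-th root of unity $\zeta\ne1$. So the part of $\widehat\Sigma$ where $|\chi|\ge r(f)$ splits into disjoint closed pieces, indexed by the $\lfloor d/2\rfloor$ sets $\{\zeta,\zeta^{-1}\}$. The closures of their projections, with the complex orientation, are $n$-chains $c_\zeta$ in $\overline S$. They overlap only in lower dimension. By (\ref{escape}), the support of each of them contains $f_0$.

Let $\Pi\subset P(d,k)$ be the subspace where all components have the same coefficient of $z^{d-1}$. By Lemma \ref{proper}, after a linear change of coordinates in $\C^k$, the projection of $\widehat\Sigma$ is proper outside $\Pi$. As $\Pi$ has real dimension $n-2$, the $(n-1)$-cycle $\partial c_\zeta$ lies in the compact set
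$$\{f:\ |\chi|=r(f)\mbox{ for some }\chi\in Z(f)\}\cup\{\infty\}\ \subset\ S .$$
Suppose that $\sum m_\zeta\,\partial c_\zeta$ bounds in $S$. Then some $n$-cycle of $\overline S$ coincides with $\sum m_\zeta c_\zeta$ near $f_0$. This cycle is a multiple of the fundamental cycle, so all the $m_\zeta$ are equal. Thus $H_{n-1}(S)$ has rank at least $\lfloor d/2\rfloor-1$. \hfill$\Box$

\begin{remark}\label{closure}\rm
We have $\overline\Sigma=\Sigma\cup\Pi$; the analogous fact for real polynomial knots of even degree is \cite[Proposition 1]{poly}. Indeed, after a translation of $z$, a map $f\in\Pi$ has no term $z^{d-1}$. Then $f(\alpha)-f(\zeta\alpha)=O(\alpha^{d-2})$ as $\alpha\to\infty$, and this can be cancelled by adding $\lambda z^{d-1}$ with $\lambda=O(1/\alpha)$. So $P(d,k)\setminus\overline\Sigma$ is a bundle with fiber $K_d$ over $\C^k\setminus\C(1,\dots,1)\simeq S^{2k-3}$. For $d\ge17$ we have $H^{2k-4}(K_d,\Q)=0$, so the total space has a non-zero rational class in degree $2k-3$. Hence \cite[Theorem 2]{V} fails for this space too.
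\end{remark}

\section{Two problems}

1. Is the bound in Theorem \ref{false} sharp? How do the higher Betti numbers of $P(d,k)\setminus\Sigma$ grow with $d$?

2. Does the spectral sequence of Proposition \ref{ss} degenerate over $\Z$ at its first page?

\end{document}
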